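\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\begin{document}

\title{On the exact form of the Schmid theorem for finite widths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schmid theorem says that the triangle singularity produced by the elastic rescattering of two out of three decay products is hidden by the tree level in their mass distribution. It concerns only the leading logarithm of the width of the intermediate resonance, and a single logarithm is known to survive. We give its exact form at finite width, with relativistic kinematics and arbitrary inelasticity. The departure from the theorem is governed by one function, which is regular at the singularity and whose value there we obtain in closed form. This gives the best possible unitarity limits on the mass distribution for any width, and the exact rate at which the theorem is approached. We then prove a sum rule: in a mass bin containing the singularity, summed over channels, the change of the yield due to rescattering is analytic in the width and in the mass of the decaying particle. Both logarithms cancel, even when an arbitrarily narrow resonance sits on the singularity. We also prove that the singularity alone cannot make a peak in the projected elastic channel, within a neighborhood that does not shrink with the width.
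\end{abstract}

\maketitle

\section{Introduction}

Consider the sequential decay $A\to 1+R$, $R\to 2+3$, with tree level amplitude $t_t$. The same final state is reached if particle $2$, once emitted, collides with particle $1$. This second mechanism is a triangle loop, $t_L$. When $1$, $2$ and $R$ can be on shell and collinear, with $2$ fast enough to overtake $1$, the loop grows like the logarithm of the width $\Gamma_R$ \cite{Landau,Coleman}. Schmid \cite{Schmid} found that this logarithm only rotates the $S$ wave of the tree level, $t_t^{(0)}+t_L\simeq e^{2i\delta}t_t^{(0)}$, where $\delta$ is the $1+2$ phase shift. It should then be invisible in the $1+2$ mass distribution.

Later work has qualified this conclusion. Anisovich and Anisovich \cite{Anisovich} showed that the squared logarithm cancels but a single one is left, and that inelasticity spoils the cancellation. Szczepaniak \cite{Szczepaniak} recovered the leading cancellation by summing over coupled channels. Debastiani, Sakai and Oset \cite{DSO} studied the role of the width. They showed that for $\Gamma_R\to0$ the tree level rate, of order $1/\Gamma_R$, overwhelms the $\ln^2\Gamma_R$ of the loop. In a numerical example with a realistic width they found the two comparable, with a coherent sum below the incoherent one, which they described as a memory of the theorem. Braaten, He, Ingles and Jiang \cite{Braaten} worked out the cancellation for $e^+e^-\to D^{*0}\bar D^0\gamma$ near threshold and found no peak for the physical $D^{*0}$ width.

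The subject is reviewed in Ref.~\cite{Review}. Related studies treat the dependence of the loop on the width \cite{Du} and on the vertices \cite{Wang}, and the effect of multiple rescattering \cite{Sakthivasan}. Evidence for a singularity from $p\eta$ rescattering has recently been reported \cite{Huang}.

The purpose of this paper is to replace the leading-logarithm statements by exact ones. We keep the two mechanisms of Ref.~\cite{DSO}, with covariant propagators and an arbitrary $1+2$ amplitude, and obtain four results.
\begin{enumerate}
\item For any width, the mass distribution obeys optimal limits that depend only on masses and on $\Gamma_R$, Eq.~\eqref{limits}. The memory effect follows from the inequality \eqref{memory}.
\item The coefficient of the surviving logarithm is given in closed form for arbitrary masses, Eqs.~\eqref{Vtri} and \eqref{rate}.
\item That logarithm also cancels, together with every other nonanalytic term, in the rescattering contribution to the inclusive yield of a bin, Eq.~\eqref{sumrule}. This remains true with spins, higher partial waves and polynomial off shell vertices.
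\item Close to the singularity, a peak or dip in the elastic mass distribution requires a rapid variation of the $1+2$ amplitude itself, Eq.~\eqref{peak}.
\end{enumerate}

The separation into a rotated singular part and a regular part is Schmid's. What we add is the calculation of the regular part and the use of its analyticity. That the scalar triangle reduces to dilogarithms is classical \cite{tHooft}. The contour argument behind the third result is the one used for smeared cross sections \cite{PQW}, and the result is akin to the cancellation of soft interference corrections in the inclusive production of unstable particles \cite{FKM}.

\section{Formulation}

We take constant vertices and $S$-wave rescattering until Sec.~\ref{sec:spin}. The width of $R$ is constant, and particle $3$ does not interact after it is emitted.

\subsection{Kinematics}

We write $M=M_A$, $s=M_{\rm inv}^2(12)$, $\sigma=M_{\rm inv}^2(23)$ and $\mu^2=M_R^2-iM_R\Gamma_R$, and take $m_1,m_2,m_3>0$. In the $1+2$ rest frame, let $q$ be the momentum of $1$, $p$ the common momentum of $3$ and $A$, $\theta$ the angle between them and $E_i$ the energies. Then
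\begin{equation}
\sigma=\sigma_0+2pq\cos\theta,\qquad \sigma_0=M^2+m_1^2-2E_AE_1,
\end{equation}
and the Dalitz plot is bounded by $\sigma_\pm=\sigma_0\pm2pq$. The pole of $R$ lies at $\cos\theta=z$, with
\begin{equation}
z=\frac{\mu^2-\sigma_0}{2pq},\qquad \gamma\equiv-{\rm Im}\,z=\frac{M_R\Gamma_R}{2pq}.
\end{equation}

We call \emph{triangle point} a set of real values of $s$, $M$ and $\mu=M_R$, with $p,q>0$, such that
\begin{equation}\label{CN}
z=1,\qquad p/E_A>q/E_1 .
\end{equation}
This is the Coleman--Norton condition in this frame \cite{DSO}. At such a point $1$ and $R$ have momentum $q_A=(pE_1-qE_A)/M$ in the rest frame of $A$, while $2$ and $R$ have momentum $q_3=(pE_2+qE_3)/m_3$ in the rest frame of $3$. With $m_R\equiv M_R$ we define the rapidities
\begin{equation}
\sinh a_i=q/m_i,\qquad \sinh b_i=q_A/m_i,\qquad \sinh c_i=q_3/m_i .
\end{equation}
The relative rapidities of the pairs $12$, $1R$ and $2R$ are $a=a_1+a_2$, $b=b_1+b_R$ and $c=c_2-c_R$, so that
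\begin{equation}\label{cosh}
\cosh a=\frac{s-m_1^2-m_2^2}{2m_1m_2},\quad
\cosh b=\frac{M^2-m_1^2-M_R^2}{2m_1M_R},\quad
\cosh c=\frac{M_R^2+m_2^2-m_3^2}{2m_2M_R}.
\end{equation}
Equation \eqref{CN} orders the velocities along $\vec p$ as $v_2<v_1<v_R$, hence $c=a+b$. Differentiating this relation along the surface $M_R^2=\sigma_+(s,M^2)$ gives
\begin{equation}\label{slope}
d\sigma_+=\frac{M_R^2}{\coth b_R+\coth c_R}\left(\frac{ds}{q\sqrt s}+\frac{dM^2}{q_AM}\right).
\end{equation}
Thus $\sigma_+$ increases with both $s$ and $M^2$ at a triangle point.

\subsection{Tree level and loop amplitudes}

Let $g$ be the product of the $A$ and $R$ couplings. The tree level and its $S$-wave projection are
\begin{equation}
t_t=\frac{g}{\sigma-\mu^2},\qquad t_t^{(0)}=\frac{g}{4pq}\,B,\qquad B=\ln(z-1)-\ln(z+1).
\end{equation}
The $1+2\to1+2$ amplitude $t(s)$ defines $S=1-2i\rho t=\eta e^{2i\delta}$, with $\rho=q/(8\pi\sqrt s)$ and $0\le\eta\le1$. With $P=p_1+p_2$, the loop is
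\begin{equation}
t_L=i\int\!\frac{d^4k}{(2\pi)^4}\,
\frac{g\,t(s)}{[k^2-m_1^2+i0]\,[(P-k)^2-m_2^2+i0]\,[(P_A-k)^2-\mu^2]} .
\end{equation}
We introduce Feynman parameters $\alpha_2,\alpha_R$ and put $X=\alpha_2P+\alpha_RP_A$. Then $t_L=(g\,t/16\pi^2)\int d\alpha_2\,d\alpha_R/D$, where
\begin{equation}
D=X^2+m_1^2+\alpha_2(m_2^2-m_1^2-s)+\alpha_R(\mu^2-m_1^2-M^2).
\end{equation}
In the variables $x=\alpha_Rp/q$ and $y=(X^0-E_1)/q$ this is $D=q^2(y^2-x^2-1+2zx)$, and $dx\,dy=(p\sqrt s/q^2)\,d\alpha_2\,d\alpha_R$. Therefore
\begin{equation}\label{U}
t_L=\frac{g}{4pq}\,(S-1)\,U,\qquad
U=\frac{i}{\pi}\int_\Omega\frac{dx\,dy}{y^2-x^2-1+2zx}.
\end{equation}
Here $\Omega$ is the triangle with vertices $(x,y)=(0,-E_1/q)$, $(0,E_2/q)$ and $(p/q,(E_A-E_1)/q)$. It does not depend on $\mu$. For ${\rm Im}\,z<0$ the integral converges absolutely and is analytic in $z$.

\subsection{Formulation of the theorem for any width}

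We define
\begin{equation}
V=B-U,\qquad\text{so that}\qquad t_t^{(0)}+t_L=\frac{g}{4pq}\,(SU+V).
\end{equation}
Schmid's formula amounts to dropping $V$. Let us normalize the mass distribution by $d\Gamma_A/ds=|g|^2F/(256\pi^3M^3)$, that is, $F=\int d\sigma\,|t_t+t_L|^2/|g|^2$. The tree level alone gives
\begin{equation}\label{Ft}
F_t=\int_{\sigma_-}^{\sigma_+}\frac{d\sigma}{|\sigma-\mu^2|^2}=\frac{\varphi}{2pq\,\gamma},\qquad \varphi=-{\rm Im}\,B\in(0,\pi).
\end{equation}
Only the $S$ wave is modified, so
\begin{equation}\label{Fel}
F-F_t=\frac{|SU+V|^2-|U+V|^2}{4pq}
=\frac{2\,{\rm Re}[(S-1)UV^*]-(1-\eta^2)|U|^2}{4pq}.
\end{equation}
The loop also feeds every other channel $j$ open to $1+2$, with $S_{j1}$ in place of $S-1$. By unitarity these channels add $(1-\eta^2)|U|^2/(4pq)$. The distribution summed over channels is then
\begin{equation}\label{Finc}
F_{\rm inc}-F_t=\frac{{\rm Re}[(S-1)UV^*]}{2pq},
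\end{equation}
and it coincides with $F$ for $\eta=1$.

Two consequences follow. First, $U$ and $V$ do not depend on the interaction. Letting $S$ run over the unit disc, we find
\begin{equation}\label{limits}
-\frac{\gamma}{\varphi}\left(|UV|+{\rm Re}\,UV^*\right)\;\le\;\frac{F_{\rm inc}}{F_t}-1\;\le\;\frac{\gamma}{\varphi}\left(|UV|-{\rm Re}\,UV^*\right).
\end{equation}
The elastic amplitudes $S=\mp U^*V/|UV|$ reach these limits, which therefore cannot be improved.

Second, the coherent minus the incoherent sum of the two mechanisms is $F_{\rm int}=2\,{\rm Re}[B^*(S-1)U]/(4pq)$. Inserting $B=U+V$ and using $2(1-{\rm Re}\,S)\ge|S-1|^2$, we get
\begin{equation}\label{memory}
4pq\,F_{\rm int}\le-|(S-1)U|\,\bigl(|(S-1)U|-2|V|\bigr).
\end{equation}
For any width and inelasticity, the interference is destructive as soon as the loop $|(S-1)U|$ exceeds $2|V|$. The problem is thus reduced to finding $V$.

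\section{Study of the singular and regular parts}

\subsection{Analyticity of $V$}\label{sec:an}

The inequality in Eq.~\eqref{CN} says precisely that $(x,y)=(1,0)$ is interior to $\Omega$. Take first $z$ real and close to $1$, and set
\begin{equation}
\xi=x-z,\qquad K=y^2-\xi^2,\qquad \zeta=z^2-1-i\epsilon .
\end{equation}
With the regulator $\epsilon>0$, the denominator in Eq.~\eqref{U} is $K+\zeta$.

We cut $\Omega$ into three triangles with common vertex $\xi=y=0$. In the one based on the side $e$ we write $(\xi,y)=r\,(\xi_e(\tau),y_e(\tau))$, where $r,\tau\in[0,1]$ and $\tau$ runs linearly along the side. The area element is $d_e\,r\,dr\,d\tau$, with $d_e$ twice the area of that triangle. The $r$ integration gives
\begin{equation}\label{cone}
U=\frac{i}{2\pi}\sum_e d_e\int_0^1 d\tau\,\frac{\ln(K_e+\zeta)-\ln\zeta}{K_e},
\end{equation}
where $K_e(\tau)$ is the value of $K$ on the side and both logarithms have their arguments in the lower half plane.

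The polynomial $K_e$ is quadratic with discriminant $4d_e^2$. Its zeros are therefore simple, with $|K_e'|=2d_e$. There are four zeros on the boundary of $\Omega$, where the lines $y=\pm\xi$ cross it. None is at a vertex, because at $z=1$ the vertices $(y,\xi)$ are the on shell vectors $-p_1/q$, $p_2/q$ and $p_R/q$, for which $K=m_i^2/q^2>0$.

The integrand of Eq.~\eqref{cone} is analytic for ${\rm Im}\,K_e\le0$. We may thus indent the path around each zero into ${\rm Im}\,K_e<0$ and then separate the two terms. The coefficient of $\ln\zeta$ involves
\begin{equation}
\sum_e d_e\int_0^1\frac{d\tau}{K_e-i0}=2\pi i .
\end{equation}
Indeed, in the counterclockwise sense $d_e\,d\tau/K_e=\frac12\,d\ln|(y-\xi)/(y+\xi)|$, so the principal value vanishes on the closed boundary, and each of the four zeros contributes $i\pi/2$. Hence
\begin{equation}\label{H}
U=\ln\zeta+H,\qquad H=\frac{i}{2\pi}\sum_e d_e\int d\tau\,\frac{\ln(K_e+\zeta)}{K_e}.
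\end{equation}
On the fixed indented paths $K_e$ stays away from zero. So $H$ is analytic in $\zeta$ near $0$, and in $z$, $s$ and $M^2$ near the triangle point.

At fixed $\epsilon$, both sides of $U=\ln\zeta+H$ are analytic in a lower half disc around $z=1$ and continuous on its diameter. The equality therefore extends to ${\rm Im}\,z<0$, where we let $\epsilon\to0$. We conclude that
\begin{equation}\label{Van}
U=\ln(z^2-1)+H,\qquad V=-2\ln(z+1)-H .
\end{equation}
\emph{The function $V$ is analytic in $(s,M^2,\mu^2)$ in a full complex neighborhood $\mathcal N$ of any triangle point.} We take $\mathcal N$ to be a small closed polydisc. Its size depends only on the masses at the triangle point.

\subsection{Value at the triangle point}

The sides of $\Omega$ are parallel to $P$, $P_A$ and $p_3$. Boosts preserve $K$ and areas, so each term of $H$ can be evaluated in the rest frame of the corresponding momentum. At $z=1$ the side is there $(y,\xi)=\kappa\,(u,\pm1)$, and its term in the sum of Eq.~\eqref{H} is $\int du\,f_\kappa(u)$, with
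\begin{equation}
f_\kappa(u)=\frac{\ln[\kappa^2(u^2-1)-i0]}{u^2-1-i0}.
\end{equation}
The three sides have
\begin{equation}
\begin{array}{lll}
12: & \kappa=1, & -\coth a_1<u<\coth a_2,\\
1R: & \kappa=q_A/q,\quad & -\coth b_1<u<\coth b_R,\\
2R: & \kappa=q_3/q, & \phantom{-}\coth c_2<u<\coth c_R .
\end{array}
\end{equation}
We need two integrals,
\begin{equation}
\int_{-\infty}^{\infty}f_\kappa\,du=i\pi\ln4\kappa^2+\pi^2,\qquad
\int_{\coth\chi}^{\infty}f_\kappa\,du=\chi\ln4\kappa^2-2\Lambda(\chi),
\end{equation}
where
\begin{equation}
\Lambda(\chi)=\int_0^\chi\ln(2\sinh\chi')\,d\chi'=\frac{\chi^2}{2}-\frac{\pi^2}{12}+\frac12{\rm Li}_2(e^{-2\chi}).
\end{equation}
The first follows by expanding $\int du\,(u^2+\omega)^{\nu-1}=\sqrt\pi\,\omega^{\nu-1/2}\,\Gamma(\frac12-\nu)/\Gamma(1-\nu)$ to first order in $\nu$ at $\omega=e^{-i\pi}$. The second follows from the substitution $u=\coth\chi'$.

When the sides are added, the terms $(c-a-b)\ln4$ drop out and $H=-\ln4-\ln(q_A/q)+i(\pi+\Theta)$. The value of $V$ at the triangle point is then
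\begin{equation}\label{Vtri}
V_\triangle=\ln\frac{q_A}{q}-i(\pi+\Theta),
\end{equation}
\begin{equation}\label{Theta}
\pi\Theta=c\ln\frac{q_3}{q}-b\ln\frac{q_A}{q}+\Lambda(a_1)+\Lambda(a_2)+\Lambda(b_1)+\Lambda(b_R)-\Lambda(c_2)+\Lambda(c_R).
\end{equation}
The real number $\Theta$ is a relativistic effect: it vanishes when all the rapidities are scaled to zero.

\subsection{Extension to finite width}

Let $\hat D=y^2-x^2-1+2zx$. One checks directly that
\begin{equation}
\frac{2x\,(z^2-1)}{\hat D^2}=\frac{\partial}{\partial x}\frac{zx-1}{\hat D}+\frac{\partial}{\partial y}\frac{zy}{\hat D}.
\end{equation}
We differentiate Eq.~\eqref{U} at fixed $s$ and $M$ and apply Green's theorem, approaching the side $x=0$ from $x>0$. This gives $(z^2-1)\,dU/dz=-i\,n(z)/\pi$, where $n=\oint[(zx-1)\,dy-zy\,dx]/\hat D$. Along each side the numerator is a constant times $d\tau$, and
\begin{equation}\label{n}
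n(z)=i\pi-a+(zpE_1-qE_A)\,I(m_1^2,M^2)+(zpE_2+qE_3)\,I(m_2^2,m_3^2),
\end{equation}
with the elementary integral
\begin{equation}
I(m^2,Q^2)=\int_0^1\frac{d\tau}{(1-\tau)m^2+\tau\mu^2-\tau(1-\tau)Q^2},\qquad \mu^2=\sigma_0+2pqz .
\end{equation}
Near $z=1$ the two integrals in Eq.~\eqref{n} equal $(i\pi-b)/(m_1\mu\sinh b)$ and $c/(m_2\mu\sinh c)$, with $M_R\to\mu$ in Eq.~\eqref{cosh}. Hence $n(1)=2\pi i+c-a-b=2\pi i$, which confirms the coefficient of the logarithm in Eq.~\eqref{Van}.

Since $dB/dz=2/(z^2-1)$, we obtain
\begin{equation}\label{Vz}
V(z)=V_\triangle+\int_1^z dz'\,\frac{2+i\,n(z')/\pi}{z'^2-1},
\end{equation}
along any path in the lower half plane. This holds for all $M_R$ and $\Gamma_R$ whenever $p/E_A>q/E_1$, with $V_\triangle$ evaluated at the mass $\sqrt{\sigma_+}$.

\subsection{The limit of small width}

On top of the singularity $z=1-i\gamma$. With $L=\ln(2/\gamma)$ we have $B=-L-i\pi/2+O(\gamma)$ and $V=V_\triangle+O(\gamma)$. Equations \eqref{Ft} and \eqref{Finc} give, uniformly in $S$,
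\begin{equation}\label{rate}
\frac{F_{\rm inc}}{F_t}-1=-\frac{2\gamma}{\pi}\,{\rm Re}\Bigl[(S-1)\Bigl(L+\frac{i\pi}{2}+V_\triangle\Bigr)V_\triangle^*\Bigr]+O(\gamma^2L).
\end{equation}
For elastic scattering this becomes
\begin{equation}\label{rateel}
\frac{F}{F_t}-1=\frac{4\gamma L}{\pi}\,\sin\delta\left[\sin\delta\,\ln\frac{q_A}{q}+(\pi+\Theta)\cos\delta\right]+O(\gamma).
\end{equation}
For $\eta<1$ the elastic channel has the additional term $-(1-\eta^2)\gamma L^2/\pi+O(\gamma L)$, whose leading part is the depletion found in Refs.~\cite{Szczepaniak,DSO}.

By Eq.~\eqref{limits}, the largest value of $|F_{\rm inc}/F_t-1|$ allowed by unitarity is
\begin{equation}
\frac{2}{\pi}\bigl(|V_\triangle|+|{\rm Re}\,V_\triangle|\bigr)\,\gamma L+O(\gamma).
\end{equation}
The rate $\Gamma_R\ln(1/\Gamma_R)$ is thus optimal unless $V_\triangle=0$. If an elastic resonance sits on the singularity, then $\delta=\pi/2$ and the bracket in Eq.~\eqref{rateel} is just $\ln(q_A/q)$.

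\section{Considerations on the projected Dalitz plot}

We fix a triangle point, call $s_0$ its value of $s$, and work in $\mathcal N$. The distance to the singularity is measured by
\begin{equation}
w=\mu^2-\sigma_+(s,M^2)=2pq\,(z-1).
\end{equation}
By Eq.~\eqref{Van}, $U-\ln w$ is analytic in $\mathcal N$.

\subsection{Sum rule}\label{sec:sum}

Consider the change in the yield of a bin of half width $h$,
\begin{equation}
Y=\int_{s_0-h}^{s_0+h}ds\,(F_{\rm inc}-F_t).
\end{equation}
We assume the usual causality property of the physical sheet: $S(s)$ is analytic in the half disc $|s-s_0|<h$, ${\rm Im}\,s>0$, and continuous on its closure. It may have arbitrarily narrow resonances, or thresholds of other channels, inside the bin.

Let $\sigma'$ be $\partial\sigma_+/\partial s$ at the triangle point, which is positive by Eq.~\eqref{slope}. We choose $\mathcal N$ so small that $|\partial\sigma_+/\partial s-\sigma'|\le\sigma'/4$ throughout, and $h$ smaller than its radius in $s$. For real $M$ it follows that ${\rm Im}\,\sigma_+\ge0$ in the half disc. Hence ${\rm Im}\,w<0$ there, and $U$ is analytic.

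The factor $V^*$ in Eq.~\eqref{Finc} is the value on the real axis of $\widetilde V(s)=V(s^*)^*$. By Sec.~\ref{sec:an} this function is analytic too. Cauchy's theorem then gives
\begin{equation}\label{sumrule}
Y={\rm Re}\int_{\mathcal C}ds\,\frac{(S-1)\,U\,\widetilde V}{2pq},
\end{equation}
where $\mathcal C$ is the upper semicircle from $s_0-h$ to $s_0+h$. This step is not possible for the loop alone, because the continuation of $U^*$ has its branch point inside the half disc.

Let $w_0$ be $w$ at $s=s_0$, and suppose that the singularity is well contained in the bin, $|w_0|<\sigma'h/2$. On $\mathcal C$ the difference $\Delta=\sigma_+(s)-\sigma_+(s_0)$ obeys $|\Delta|\ge3\sigma'h/4$. Therefore
\begin{equation}
\ln w=\ln(-\Delta-i0)+\ln(1-w_0/\Delta),\qquad |w_0/\Delta|<2/3,
\end{equation}
and the last term is a power series in $w_0$ that converges uniformly on $\mathcal C$. We have proved the following form of the Schmid theorem.

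\emph{For $|w_0|<\sigma'h/2$ and any causal, unitary rescattering amplitude, $Y$ is a real analytic function of $M^2$, $M_R^2$ and $M_R\Gamma_R$, up to and including $\Gamma_R=0$. Moreover,}
\begin{equation}\label{Ybound}
|Y|\le C\,\ln\frac{s_0}{h}\int_{\mathcal C}|S-1|\,|ds|,
\end{equation}
\emph{with a constant $C$ independent of $\Gamma_R$, $h$ and $S$.}

This is more than the smearing of an integrable singularity. To see it, put a resonance with elastic branching fraction $\beta$ at the center of the bin,
\begin{equation}
S-1=\frac{-2i\beta G}{s-s_0+iG},\qquad G=M_{\rm BW}\Gamma_{\rm BW}.
\end{equation}
The loop alone, summed over channels, yields $Y_L=\int ds\,(1-{\rm Re}\,S)|U|^2/(2pq)$. For $G\to0$ this integral is concentrated at $s_0$, so the bin smears nothing:
\begin{equation}\label{YL}
\frac{Y_L}{\beta G}\to\frac{\pi}{pq}\,|U(s_0)|^2 .
\end{equation}
This is the familiar peak in $M$, of height proportional to $L^2$. On $\mathcal C$, however, $|S-1|\le2\beta G/h$, and Eq.~\eqref{Ybound} gives
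\begin{equation}
\frac{|Y|}{\beta G}\le2\pi C\ln\frac{s_0}{h},
\end{equation}
however small $G$ and $\Gamma_R$ are. The inelastic channels receive the fraction $1-\beta$ of the peak \eqref{YL}. The elastic channel, measured from the tree level, must then show exactly the opposite singularity within the same bin, subleading terms included.

For $G\to0$ and $w_0\to0$, in either order, we can insert $s=s_0+he^{i\phi}$ in Eq.~\eqref{sumrule} and obtain
\begin{equation}
\frac{Y}{\beta G}\to\frac{\pi}{pq}\,{\rm Re}\Bigl[\Bigl(\ln\frac{4pq}{\sigma'h}+\frac{i\pi}{2}+V_\triangle\Bigr)V_\triangle^*\Bigr]+O(h\ln h).
\end{equation}
The size of the bin has taken the place of the width of $R$.

\subsection{Absence of a peak}

One might expect the logarithm in Eq.~\eqref{rateel} to show up as a small peak or dip. To settle this we look at the slope of $F$ with respect to $\lambda=s$ or $\lambda=M^2$. From Eq.~\eqref{Ft},
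\begin{equation}
\partial_\lambda F_t=\frac{\partial_\lambda\sigma_+}{|w|^2}-\frac{\partial_\lambda\sigma_-}{|\mu^2-\sigma_-|^2},
\end{equation}
and the second term is bounded in $\mathcal N$. Let $\ell=\ln(1/|z-1|)$. Equation \eqref{Van} gives $U=O(\ell)$ and $\partial_\lambda U=O(1/|w|)$, while $V$ and $\partial_\lambda V$ are bounded. Differentiating Eq.~\eqref{Fel} and using $|S|\le1$, we find
\begin{equation}
|w|^2\,\partial_\lambda F=\partial_\lambda\sigma_++O(|w|\ell)+O\bigl(|w|^2\ell^2\,|\partial_\lambda S|\bigr),
\end{equation}
with constants independent of $S$ and $\Gamma_R$. By Eq.~\eqref{slope} the first term is positive. There is thus a radius $r_0$, fixed by the masses alone, such that for $|w|<r_0$ the second term is less than half the first.

Now $S$ does not depend on $M$. Hence, \emph{at fixed $s$ and for any phase shift and inelasticity, $F$ increases strictly with $M$ throughout $|w|<r_0$.} At fixed $M$, a stationary point of $F$ in that region requires
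\begin{equation}\label{peak}
\left|\frac{dS}{ds}\right|\ge\frac{C'}{|w|^2\,\ell^2},
\end{equation}
with $C'>0$ independent of $S$ and $\Gamma_R$. The same argument applies to $F_{\rm inc}$, with $\ell$ in place of $\ell^2$.

If $dS/ds$ is bounded, the distribution is therefore monotonic in a window around the singularity that does not shrink as $\Gamma_R\to0$. This extends the observation of Ref.~\cite{Braaten} to general masses and amplitudes. The statement concerns the full projection. It does not apply to an inelastic channel alone, or when the $R$ band is vetoed, as in the data used in Ref.~\cite{Huang}.

\subsection{Spins, higher partial waves and off shell vertices}\label{sec:spin}

The sum rule does not depend on having constant vertices. Let the $A$ and $R$ vertices be polynomials in the momenta. Let the rescattering amplitude be a finite sum $\sum_{ij}f_i(k')\,T_{ij}(s)\,\bar f_j(k)$, where the $f_i$ are polynomials that may carry spin indices and $T$ is causal.

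Call $\mathcal J_j$ the loop with $\bar f_j$ at the last vertex, and $\mathcal B_j=\rho\int\frac{d\Omega_k}{4\pi}\,\bar f_j\,t_t$ the on shell projection of the tree level, summed over the spins of $1$ and $2$. Unitarity of $T$ means that the loop yield in all channels is $-{\rm Im}\,\mathcal J^\dagger T\mathcal J$. Up to a smooth phase space factor, the inclusive excess over the tree level is then
\begin{equation}\label{general}
2\,{\rm Re}\,\mathcal B^\dagger T\mathcal J-{\rm Im}\,\mathcal J^\dagger T\mathcal J=-{\rm Im}\bigl[(\mathcal J+2i\mathcal B)^\dagger\,T\,\mathcal J\bigr].
\end{equation}

After the azimuthal average, the numerator of $\mathcal J_j$ is a polynomial in $k^0$, $k_\parallel$ and $k_\perp^2$. It is therefore a polynomial in the three inverse propagators, as in the usual reduction \cite{PV}. Call $N_j$ its constant term, which is its value on shell at $\cos\theta=z$. All other terms cancel a propagator and leave one- and two-point functions. These, and any polynomial subtractions, are analytic near the triangle point, since $q$, $q_A$ and $q_3$ do not vanish. In $\mathcal B_j$ the same numerator equals $N_j$ plus a polynomial multiple of $\cos\theta-z$. Thus, up to analytic terms,
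\begin{equation}
\mathcal J_j=-\frac{2i\rho N_j}{4pq}\,U,\qquad
\mathcal B_j=\frac{\rho N_j}{4pq}\,B,\qquad
\mathcal J_j+2i\mathcal B_j=\frac{2i\rho N_j}{4pq}\,V .
\end{equation}
The conjugated factor in Eq.~\eqref{general} is again analytic. The excess contains at most one logarithm, and the proof of Sec.~\ref{sec:sum} applies with $T$ in place of $S-1$. The analytic terms do change the coefficient of that logarithm, so the value \eqref{Vtri} is specific to constant vertices.

\section{Results}

We illustrate the formulas with the masses of Ref.~\cite{DSO}: $M=2154$, $m_1=500$, $m_2=200$, $m_3=900$ and $\sqrt s=800$ MeV. We set $M_R=\sqrt{\sigma_+}$, which is $1600$ MeV to within $0.1$ MeV. Then $p=1779$, $q=179.5$, $q_A=205.9$ and $q_3=928.8$ MeV, and Eqs.~\eqref{Vtri} and \eqref{Theta} give
\begin{equation}
\Theta=-0.36,\qquad V_\triangle=0.14-2.78\,i .
\end{equation}
The first correction in the width follows from Eqs.~\eqref{n} and \eqref{Vz}:
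\begin{equation}
V'(1)=\frac{i}{2\pi}\left[(i\pi-b)\Bigl(\frac{m_1p}{Mq_A}\Bigr)^2+c\Bigl(\frac{m_2p}{m_3q_3}\Bigr)^2+\frac{pq}{M_R^2}(\coth b_R+\coth c_R)\right]=-2.0-0.1\,i .
\end{equation}
Table~\ref{tab} is obtained by substituting $V\simeq V_\triangle-i\gamma V'(1)$ in Eqs.~\eqref{Finc} and \eqref{limits}.

\begin{table}[h]
\caption{Contributions in units of the tree level $F_t$, on top of the singularity. The third and fourth columns are for an elastic resonance, $S=-1$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\Gamma_R$ (MeV) & $\gamma$ & loop alone & net change & net change allowed for any $S$\\
\hline
$0.1$ & $2.5\times10^{-4}$ & $0.027$ & $0.0015$ & $-0.003$ to $0.005$\\
$30$ & $0.075$ & $1.3$ & $0.3$ & $-0.3$ to $0.6$
\end{tabular}
\end{ruledtabular}
\end{table}

Reference \cite{DSO} uses a cutoff and only the positive energy parts of the propagators, so the comparison is qualitative. The pattern reported there is nevertheless explained. For $\Gamma_R=30$ MeV the loop alone exceeds the tree level. Since $|U|\simeq3.6$ is larger than $|V|\simeq2.6$, Eq.~\eqref{memory} forces the interference at the resonance to be destructive. The net change is further reduced because $q_A$ happens to be close to $q$, which nearly removes the logarithm from Eq.~\eqref{rateel}. No unitary amplitude could bring the total above about $1.6\,F_t$, whereas the incoherent sum is about $2.3\,F_t$.

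\section{Conclusions}

We have determined what the Schmid theorem leaves out. The remainder $V$ is analytic at the triangle singularity, takes there the value \eqref{Vtri}, and is given for any width by Eq.~\eqref{Vz}. It fixes optimal limits on the effect of rescattering, which can be evaluated before anything is known about the $1+2$ interaction. It also shows that on top of the singularity the theorem is approached at the rate $\Gamma_R\ln(1/\Gamma_R)$, with a known coefficient.

The single logarithm that survives at fixed invariant mass disappears from the inclusive yield of a bin. In this form the cancellation is complete, and it holds with inelasticity, narrow resonances and general polynomial vertices. In addition, a peak close to the singularity in the full projection of the elastic channel signals a rapid variation of the two-body amplitude.

The sum rule and the statement on peaks are proved in a neighborhood of the singularity that is fixed by the masses and independent of the interaction. We have not estimated its size. Like the original theorem, all our results refer to the rescattering of one pair, and further interactions of particle $3$ are not included.

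\begin{thebibliography}{99}
\bibitem{Landau} L.~D.~Landau, Nucl. Phys. {\bf 13}, 181 (1959).
\bibitem{Coleman} S.~Coleman and R.~E.~Norton, Nuovo Cim. {\bf 38}, 438 (1965).
\bibitem{Schmid} C.~Schmid, Phys. Rev. {\bf 154}, 1363 (1967).
\bibitem{Anisovich} A.~V.~Anisovich and V.~V.~Anisovich, Phys. Lett. B {\bf 345}, 321 (1995).
\bibitem{Szczepaniak} A.~P.~Szczepaniak, Phys. Lett. B {\bf 757}, 61 (2016), arXiv:1510.01789.
\bibitem{DSO} V.~R.~Debastiani, S.~Sakai and E.~Oset, Eur. Phys. J. C {\bf 79}, 69 (2019), arXiv:1809.06890.
\bibitem{Braaten} E.~Braaten, L.-P.~He, K.~Ingles and J.~Jiang, Phys. Rev. D {\bf 101}, 096020 (2020), arXiv:2004.12841.
\bibitem{Review} F.-K.~Guo, X.-H.~Liu and S.~Sakai, Prog. Part. Nucl. Phys. {\bf 112}, 103757 (2020), arXiv:1912.07030.
\bibitem{Du} M.-C.~Du and Q.~Zhao, Phys. Rev. D {\bf 100}, 036005 (2019), arXiv:1905.04207.
\bibitem{Wang} J.~Wang, X.-H.~Liu and Q.~Zhao, arXiv:2611.22424.
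\bibitem{Sakthivasan} A.~S.~Sakthivasan, M.~Mai, A.~Rusetsky and M.~D\"oring, arXiv:2407.17969; A.~S.~Sakthivasan, Y.~Feng, M.~D\"oring and M.~Mai, arXiv:2606.24709.
\bibitem{Huang} Q.~Huang, Y.-J.~Zeng, X.-R.~Lyu, R.-G.~Ping and J.-J.~Wu, arXiv:2608.29006.
\bibitem{tHooft} G.~'t~Hooft and M.~Veltman, Nucl. Phys. B {\bf 153}, 365 (1979).
\bibitem{PQW} E.~C.~Poggio, H.~R.~Quinn and S.~Weinberg, Phys. Rev. D {\bf 13}, 1958 (1976).
\bibitem{FKM} V.~S.~Fadin, V.~A.~Khoze and A.~D.~Martin, Phys. Rev. D {\bf 49}, 2247 (1994); K.~Melnikov and O.~Yakovlev, Phys. Lett. B {\bf 324}, 217 (1994).
\bibitem{PV} G.~Passarino and M.~Veltman, Nucl. Phys. B {\bf 160}, 151 (1979).
\end{thebibliography}

\end{document}
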